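\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\title{Non-Frobenius Split Cubic Surfaces via Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kadyrsizova, Kenkel, Page, Singh, Smith, Vraciu and Witt showed that, apart from cones, exactly five cubic surfaces of characteristic two are not Frobenius split. We give a short proof. The four singular surfaces all come from one application of Taylor's formula to a binary cubic, and the smooth one comes from Lang's open orbit argument. The same computation gives a normal form for Frobenius forms in any number of variables.
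\end{abstract}

\maketitle

\section{Introduction}

Singular complex cubic surfaces were sorted into types by Schl\"afli in the nineteenth century, and Bruce and Wall later recovered the classification by projecting from a singular point \cite{BW}. In prime characteristic there is a further distinction to draw, between the surfaces that are Frobenius split and those that are not. Among smooth cubic surfaces, only the Fermat cubic of characteristic two fails to split \cite[5.5]{Hara}.

Kadyrsizova, Kenkel, Page, Singh, Smith, Vraciu and Witt extended this to all cubic surfaces of characteristic two \cite{Cubics}. Up to projective equivalence, those that are neither Frobenius split nor cones are defined by the following five forms:
\begin{enumerate}
\item $x_1^3+x_2^3+x_3^3+x_4^3$
\item $x_1^2x_4+x_2^3+x_1x_3^2$
\item $x_1^2x_4+x_2^2x_3+x_1x_3^2$
\item $x_1^2x_4+x_2^3+x_3^3$
\item $x_1^2x_3+x_2^2x_4$
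\end{enumerate}
The purpose of this note is to give a short proof of their theorem, stated in full as Theorem \ref{main}.

The proof in \cite{Cubics} attaches a $4\times4$ matrix to the cubic and treats each rank separately. Rank three takes several rounds of row and column operations. Rank four uses the classification of non-split plane cubics together with the lines on the surface, or else a theorem of Beauville. The list also follows from the classification of the forms $\sum a_{ij}x_i^qx_j$, where $q$ is a power of the characteristic. This was obtained in corank one by Hoang, through a series of block matrix reductions \cite{Hoang}, and in general in \cite[7.1]{Extremal}. Cheng gave another proof, using two filtrations attached to the form \cite{Cheng}. See also \cite{Five} for five variables.

Our proof has two steps. At a double point, the equation becomes $x_1^2x_4+g(x_1,x_2,x_3)$, and only the class of $g$ modulo $x_1^2$ matters. This class is a first order deformation of a binary cubic, and Taylor's formula puts it in normal form at once (Proposition \ref{double}). This one paragraph replaces the division by rank and all the matrix operations. It also produces the singular plane cubics, so no prior classification of curves is needed. If there is no singular point, the orbit of the equation is dense, and two dense orbits must coincide (Proposition \ref{smooth}).

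The second step is Lang's argument \cite{Lang}, in the form recalled in \cite[\S4]{Hoang}, and is not new. The first step also has precedents. Sorting double points by their tangent plane section is classical \cite{BW}, and the term $x_1^2x_4$ is isolated in both \cite{Hoang} and \cite{Cubics}. The latter paper uses binary cubics within its rank three case, and distinguishes (2), (3) and (4) by the section $x_1=0$, as we do. Our contribution is to see that working modulo $x_1^2$ settles every singular case together. Section \ref{general}, which is not needed for Theorem \ref{main}, carries the same idea to any number of variables.

Until Section \ref{general}, the ground field $k$ is algebraically closed of characteristic two.

\section{Definitions and Background Material}

A scheme $X$ of prime characteristic is {\bf Frobenius split} if the map $\mathcal O_X\to F_*\mathcal O_X$ splits as a map of $\mathcal O_X$-modules. Two forms are {\bf equivalent} if they differ by an invertible linear substitution. A form is {\bf degenerate} if it is equivalent to one that omits a variable. For a cubic surface, this means that the surface has a triple point, that is, it is a cone.

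Frobenius splitting enters only through the following standard criterion.

\begin{theorem}[Fedder \cite{Fedder}]\label{fedder}
Over an algebraically closed field of characteristic $p$, the surface $X\subset\mathbb P^3$ defined by a non-zero form $f$ is Frobenius split if and only if $f^{p-1}\notin\langle x_1^p,\dots,x_4^p\rangle$.
\end{theorem}

Fedder's statement concerns the homogeneous coordinate ring, which here equals $\bigoplus_m H^0(X,\mathcal O_X(m))$. The passage to $X$ is the usual one (see \cite[1.1.14]{BK}) and needs no hypothesis on the singularities. A splitting on $X$ can be twisted by each $\mathcal O_X(m)$ to split the ring, and a splitting of the ring can be taken graded, so that it descends to $X$.

We also use three textbook facts.
\begin{enumerate}
\item[(a)] A binary cubic in $x_2,x_3$ is equivalent to $x_2^3+x_3^3$, $x_2^2x_3$, $x_2^3$ or $0$. (Factor it, and use that $PGL_2$ is triply transitive on $\mathbb P^1$.)
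\item[(b)] If a morphism of smooth irreducible varieties has surjective differential at some point, then it is dominant, so its image contains a dense open set.
\item[(c)] A surface in $\mathbb P^3$ is normal if and only if its singular locus is finite (Serre's criterion).
\end{enumerate}

\section{Frobenius Cubics and Changes of Coordinates}

By Theorem \ref{fedder}, a cubic surface of characteristic two fails to be Frobenius split exactly when its equation has the shape
\[
f=\sum_{i,j}a_{ij}\,x_i^2x_j .
\]
We call such a form, in any number of variables, a {\bf Frobenius cubic} with matrix $A=[a_{ij}]$. Since squaring is additive, the substitution $x\mapsto Tx$ turns $f$ into the Frobenius cubic with matrix $(T^{[2]})^{tr}AT$, where $T^{[2]}$ is obtained by squaring the entries of $T$.

We have $\partial f/\partial x_j=\sum_i a_{ij}x_i^2$ and $f=\sum_j x_j\,\partial f/\partial x_j$. So the singular points of $f=0$ are the common zeros of the partial derivatives, and there are none if and only if $A$ is invertible.

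\begin{proposition}\label{smooth}
A Frobenius cubic in $n$ variables with invertible matrix is equivalent to $x_1^3+\dots+x_n^3$.
\end{proposition}

\begin{proof}
The orbit of the matrix $A$ is the image of the morphism
\[
GL_n\to GL_n,\qquad T\mapsto (T^{[2]})^{tr}AT.
\]
Squares have derivative zero, so the differential at the identity is $Y\mapsto AY$, which is bijective. By (b), the orbit of $A$ contains a dense open subset of $GL_n$. The same holds for the orbit of the identity matrix. The two orbits therefore meet, and so are equal.
\end{proof}

\begin{proposition}\label{double}
A Frobenius cubic in four variables whose surface has a point of multiplicity two is equivalent to
\[
x_1^2x_4+h(x_2,x_3)+\varepsilon\,x_1x_3^2,
\]
where either $h=x_2^3+x_3^3$ and $\varepsilon=0$, or $h\in\{x_2^2x_3,\ x_2^3,\ 0\}$ and $\varepsilon\in\{0,1\}$.
\end{proposition}

\begin{proof}
Move the point to $[0:0:0:1]$, so that the cubic $f$ has degree one in $x_4$. The coefficient of $x_4$ is a combination of $x_1^2,x_2^2,x_3^2$. It is therefore the square of a non-zero linear form, which we take to be $x_1$. Thus $f=x_1^2x_4+g(x_1,x_2,x_3)$. Adding a linear form in $x_1,x_2,x_3$ to $x_4$ changes $g$ by an arbitrary cubic multiple of $x_1^2$, so only the class of $g$ modulo $x_1^2$ matters. As $g$ has no term $x_1x_2x_3$,
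\[
g\equiv h(x_2,x_3)+x_1Q \pmod{x_1^2},\qquad Q\in kx_2^2+kx_3^2,
\]
and we may take $h$ to be one of the four binary cubics in (a). By Taylor's formula, substituting $x_2+ax_1$ for $x_2$ and $x_3+bx_1$ for $x_3$ preserves $h$ and replaces $Q$ by
\[
Q+a\,\frac{\partial h}{\partial x_2}+b\,\frac{\partial h}{\partial x_3}.
\]
If $h=x_2^3+x_3^3$, the two partials are $x_2^2$ and $x_3^2$, so we can make $Q=0$. If $h=x_2^2x_3$ or $x_2^3$, they span $kx_2^2$, so we can make $Q=cx_3^2$ for some $c\in k$. If $h=0$, we get $Q=cx_3^2$ by choosing the coordinates $x_2,x_3$ suitably, since $Q$ is a square. Finally, if $c\neq0$, the scaling $x_1\mapsto x_1/c$, $x_4\mapsto c^2x_4$ makes $c=1$.
\end{proof}

\section{Classification of the Non-Split Cubic Surfaces}

We state the classification first for non-degenerate cubics and then for cones.

\begin{theorem}[{\cite[Theorem 4.1]{Cubics}}]\label{main}
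Let $f$ be a non-degenerate cubic form in four variables over an algebraically closed field of characteristic two. The surface $f=0$ is not Frobenius split if and only if $f$ is equivalent to one of the forms \textup{(1)--(5)} of the introduction. These five forms are non-degenerate and pairwise inequivalent. Moreover:
\begin{itemize}
\item \textup{(1)} defines the only smooth cubic surface that is not Frobenius split;
\item \textup{(2)}, \textup{(3)} and \textup{(4)} define normal surfaces, singular exactly at $[0:0:0:1]$;
\item \textup{(5)} defines a non-normal surface, singular exactly along the line $x_1=x_2=0$.
\end{itemize}
\end{theorem}

\begin{corollary}[{\cite[4.2, 4.3]{Cubics}}]\label{cones}
A cubic cone in $\mathbb P^3$ is not Frobenius split if and only if its equation is equivalent to one of the six pairwise inequivalent forms
\[
x^3,\qquad x^3+y^3,\qquad x^3+y^3+z^3,\qquad x^2y,\qquad x^2z+y^3,\qquad x^2z+xy^2 .
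\]
\end{corollary}

\subsection{The Proofs of Theorem \ref{main} and Corollary \ref{cones}}

\begin{proof}[Proof of Theorem \ref{main}]
The five forms are Frobenius cubics, so their surfaces are not split. Conversely, let $f$ be a Frobenius cubic. If its surface is smooth, then $f$ is equivalent to (1) by Proposition \ref{smooth}. If the surface is singular and $f$ is non-degenerate, then it has a double point. By Proposition \ref{double}, $f$ is then equivalent to an entry of this table:
\[
\begin{array}{c|c|c}
h & \varepsilon=0 & \varepsilon=1\\ \hline
x_2^3+x_3^3 & (4) & \\
x_2^2x_3 & (5),\text{ after swapping }x_3,x_4 & (3)\\
x_2^3 & x_1^2x_4+x_2^3 & (2)\\
0 & x_1^2x_4 & x_1^2x_4+x_1x_3^2
\end{array}
\]
The three unnumbered entries omit a variable, so $f$ is equivalent to one of (2)--(5).

The non-zero partial derivatives are $x_1^2,\dots,x_4^2$ for (1), are $x_1^2,x_2^2,x_3^2$ for each of (2)--(4), and are $x_1^2,x_2^2$ for (5). This gives the singular loci, and (c) gives the statements on normality. The tangent cone is $x_1^2=0$ at the singular point of (2)--(4), and is $ax_1^2+bx_2^2=0$ at the point $[0:0:a:b]$ of (5). So there are no triple points, and all five forms are non-degenerate.

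The singular loci separate (1) and (5) from each other and from the rest. For (2), (3) and (4), the plane $x_1=0$ is intrinsic, being the support of the tangent cone at the only singular point. It cuts the surface in $x_2^3$, $x_2^2x_3$ and $x_2^3+x_3^3$ respectively, that is, in one, two and three distinct lines. So these forms are inequivalent too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cones}]
The six forms are Frobenius cubics. Conversely, write a non-zero degenerate Frobenius cubic in the least possible number $n\leq3$ of variables. If its $n\times n$ matrix is invertible, Proposition \ref{smooth} gives one of the first three forms. Otherwise it has a singular point in $\mathbb P^{n-1}$, which is a double point because $n$ is minimal. The cone in $\mathbb P^3$ then has a double point as well, so the cubic is equivalent to an unnumbered entry of the table. These are the last three forms.

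The six forms have different factorization patterns, except for the irreducible cubics $x^3+y^3+z^3$ and $x^2z+y^3$. The first of these cones is singular only at its vertex, while the second is singular along a line.
\end{proof}

\begin{remark}
These surfaces are also pairwise non-isomorphic as schemes. Indeed, a cubic surface is embedded by its complete anticanonical system, so every isomorphism between cubic surfaces is linear.
\end{remark}

\section{Frobenius Forms in More Variables}\label{general}

Now let $k$ be algebraically closed of any characteristic $p>0$, and let $q>1$ be a power of $p$. A {\bf Frobenius form} is a form $\sum a_{ij}x_i^qx_j$, and its {\bf rank} is the rank of $[a_{ij}]$. The rank is invariant under equivalence, and a sum of $r$ products $L^qM$ of linear forms has rank at most $r$. If such a sum has rank exactly $r$, then the factors $M$ are linearly independent, since otherwise it could be regrouped into fewer products.

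A {\bf chain} is a form $x_1^qx_2+x_2^qx_3+\dots+x_{m-1}^qx_m$, and $x_m$ is its {\bf end}. We regard an unused variable as a chain with $m=1$. A Frobenius form is {\bf standard} if it is a sum of chains and powers $x_i^{q+1}$ in disjoint sets of variables.

The argument of Proposition \ref{double} gives the existence part of \cite[7.1]{Extremal} and \cite[Theorem A]{Cheng}. The induction below is a Frobenius-twisted analog of the reduction of degenerate bilinear forms in \cite{Gabriel} and \cite{HS}.

\begin{theorem}
Every Frobenius form is equivalent to a standard one.
\end{theorem}

\begin{proof}
We use induction on the number $n$ of variables, so we may assume that the form $f$ is non-degenerate. Let $n-s$ be its rank. If $s=0$, the proof of Proposition \ref{smooth} applies with $q$ in place of $2$.

If $s>0$, choose coordinates in which the last $s$ rows of the matrix vanish, and call the last $s$ variables $z_1,\dots,z_s$. Then $f=g+\sum_j y_j^qz_j$, where $g$ is a Frobenius form and the $y_j$ are linear forms in the first $n-s$ variables. The $y_j$ are independent, since otherwise $f$ would be degenerate. Complete them to a basis $(w,y)$ for the linear forms in those variables.

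By changing the $z_j$, we may alter $g$ freely modulo $J=\langle y_1^q,\dots,y_s^q\rangle$. We have
\[
g\equiv h(w)+\sum_i w_i^q\,\lambda_i(y)\pmod J
\]
for some linear forms $\lambda_i$. By induction we may take $h$ to be standard. Write $h=\sum_{i\in I}w_i^qw_{\sigma(i)}$, where $\sigma$ is injective and the $w_i$ with $i\notin I$ are the ends of the chains. Substitute $w_{\sigma(i)}-\lambda_i$ for $w_{\sigma(i)}$, for all $i\in I$ at once. This changes no $q$-th power modulo $J$, so it removes the $\lambda_i$ with $i\in I$. We arrive at
\[
f=\sum_{i\in I}w_i^qw_{\sigma(i)}+\sum_{i\notin I}w_i^q\lambda_i(y)+\sum_j y_j^qz_j .
\]
There are $n-s$ products here, so the remaining $\lambda_i$ are independent. A linear change of the $y_j$ turns them into distinct variables $y_j$, and a corresponding change of the $z_j$ preserves $\sum_j y_j^qz_j$. Now each chain of $h$ is extended by one pair $y_j,z_j$, and each remaining pair is a chain by itself. So $f$ is standard.
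\end{proof}

\end{document}
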